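# Optimal Estimation of the Envelope of a Nonparametric Geometric Graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a nonparametric geometric graph, $n$ hidden points are drawn uniformly on the sphere $\mathbb S^{d-1}$, $d\ge3$, and two of them are joined with probability $\zeta\,p(x\cdot y)$. We determine the minimax rate for estimating the unknown envelope $p$. Let $D=n\zeta\ge\log n$. For envelopes of Sobolev regularity $s\ge1$ that stay away from even functions, the optimal squared $L^2$ risk is
$$(nD)^{-\frac{2s}{2s+1}}+D^{-s},$$
up to a logarithmic factor in the second term. The exponents do not depend on $d$. The first term is the rate when the points are observed, and the second is the cost of hiding them. In dense graphs this cost disappears for $s>3/2$ and is polynomial for $s<3/2$. The rate is attained adaptively, in cubic time, without any eigengap or monotonicity assumption. We also show that every measurable envelope is identifiable.

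## 1 Introduction

Latent space models explain the edges of a network by unobserved positions of its nodes. When the connection probability is an arbitrary smooth function of two positions, the matrix of probabilities cannot be estimated with squared error of smaller order than $1/n$ [10, 12]. One hopes to do much better when the probability depends only on a distance, since about $n^2$ observations then bear on a function of one variable.

De Castro, Lacour and Pham Ngoc [6] introduced this problem and called the unknown function the *envelope*. For dense graphs on $\mathbb S^{d-1}$, they estimate the spectrum of the associated integral operator with squared error $(n/\log n)^{-2s/(2s+d-1)}$. They estimate the envelope itself, with squared error $\log n/n$, when it is a polynomial whose nonzero eigenvalues are distinct. The survey [8] lists as open both the optimal rate and the question of whether $d$ appears in it.

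Later work has mostly concerned the latent distances. Araya and De Castro [1] and Eldan, Mikulincer and Pieters [9] recover them when the eigenvalue of the linear functions is isolated. See [11] for distance recovery on manifolds and [14] for growing dimension. To our knowledge, no minimax rate for the envelope was known.

### 1.1 Why the Spectrum and the Distances Are Not Enough

Different envelopes can have the same spectrum [6, Section 3.6], so eigenvalues alone do not solve the problem. A natural alternative is to estimate the positions and regress the edges on the estimated distances. But a node of degree $D$ is typically located only to within $D^{-1/2}$, and a direct plug-in bound stops at squared error $1/D$. In dense graphs this is $1/n$, whereas with observed positions a smooth envelope can be estimated with squared error close to $1/n^2$.

### 1.2 Main results

Fix $d\ge3$. Let $X_1,\dots,X_n$ be independent and uniform on $\mathbb S=\mathbb S^{d-1}$. We observe only the symmetric adjacency matrix $A$. Its diagonal is zero and, given the points, its entries above the diagonal are independent with
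$$A_{ij}\sim\mathrm{Bernoulli}\big(\zeta\,p(X_i\cdot X_j)\big).$$
Here $p:[-1,1]\to[0,1]$ is unknown and $\zeta\in(0,1]$ is known. Put $D=n\zeta$. The loss is the squared norm of $L^2(w)$, where $w$ is the law of $X_1\cdot X_2$.

The class $\mathcal P(s,M,\tau)$, defined in (2) below, is the Sobolev ball of [6] with one restriction: some eigenvalue of odd degree has modulus at least $\tau$. Every envelope that is not even, and in particular every nonconstant monotone one, meets this restriction for some $\tau>0$.

**Theorem 1.** *Let $s\ge1$, $M\ge1$ and $0<\tau\le1/(32d^2)$. There are $c,C,n_0>0$, depending only on $(d,s,M,\tau)$, such that for $n\ge n_0$ and $\log n\le D\le n$,*
$$c\Big[(nD)^{-\frac{2s}{2s+1}}+(D\log n)^{-s}\Big]\le\inf_{\widehat p}\sup_{p\in\mathcal P(s,M,\tau)}\mathbb E\|\widehat p-p\|^2\le C\Big[(nD)^{-\frac{2s}{2s+1}}+\Big(\frac{\log n}D\Big)^{s}\Big].$$
*The upper bound is attained by a polynomial-time estimator that uses neither $s$ nor $M$.*

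For dense graphs ($\zeta=1$) this gives the following picture.

| Regularity | Positions observed | Positions hidden |
|---|---|---|
| $1\le s\le3/2$ | $n^{-4s/(2s+1)}$ | $n^{-s}$, up to logarithms |
| $s>3/2$ | $n^{-4s/(2s+1)}$ | $n^{-4s/(2s+1)}$, up to constants |

In general, the two terms exchange dominance at $D=n^{2/(2s-1)}$, up to logarithms.

The restriction involving $\tau$ cannot be dropped. An even envelope does not distinguish $x$ from $-x$, and near such an envelope the risk is at least $c/D$ (Proposition 7). The upper bound also holds for $0<s<1$, where we do not claim that it is optimal.

The estimator rests on three observations.

1. Exponentiating a spectral filter of $A$ entry by entry creates an eigengap that isolates the linear functions.
2. If the two ends of an edge are located from independent subgraphs, rotation invariance cancels the first-order effect of the location errors.
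3. The remaining effect is almost exactly a convolution on the sphere. It can be measured by locating the same nodes twice, and then inverted.

We borrow several general ideas: sample splitting with first-order insensitivity to a nuisance [4], deconvolution from repeated measurements [7], and linear aggregation on an independent sample [15]. The lower bound uses Ingster's second moment method. Its critical frequency $\sqrt{D\log n}$ is familiar from binomial mixtures [18].

### 1.3 Outline

Section 2 sets up the harmonic analysis and treats identifiability. Section 3 locates the nodes, Section 4 constructs the estimator, and Section 5 states the lower bounds. Theorem 1 follows from Theorems 5 and 6. The appendix contains all proofs.

## 2 Harmonic Analysis and Identifiability

### 2.1 Spherical Harmonics and Sobolev Classes

We use standard facts from [5]. Integrals over $\mathbb S$ are with respect to the uniform probability measure. The symbol $\|\cdot\|$ denotes the $L^2$ norm of a function or the operator norm of a matrix, and $|\cdot|$ is the Euclidean norm.

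Let $\mathcal H_\ell$ be the space of spherical harmonics of degree $\ell$. Its dimension satisfies $d_\ell\asymp(1+\ell)^{d-2}$ and $d_\ell\ge2\ell+1$, with equality when $d=3$. The projector $\Pi_\ell$ onto $\mathcal H_\ell$ has kernel $d_\ell G_\ell(x\cdot y)$, where $G_\ell$ is the Gegenbauer polynomial normalized by $G_\ell(1)=1$. We have
$$|G_\ell|\le1,\qquad 1-G_\ell(t)\le\ell^2(1-t),\tag{1}$$
the second bound by Markov's inequality for polynomials. The functions $Z_\ell=\sqrt{d_\ell}\,G_\ell$ form an orthonormal basis of $L^2(w)$.

A kernel $f(x\cdot y)$ acts on $\mathcal H_\ell$ as multiplication by $f_\ell:=\langle f,G_\ell\rangle$. Thus $p=\sum_\ell a_\ell Z_\ell$ with $a_\ell=\sqrt{d_\ell}\,p_\ell$. Set $\|p\|_{H^s}^2=\sum_\ell(1\vee\ell)^{2s}a_\ell^2$ and, for $0<\tau\le1$,
$$\mathcal P(s,M,\tau)=\Big\{p:[-1,1]\to[0,1]\ :\ \|p\|_{H^s}\le M,\ \max_{\ell\text{ odd}}|p_\ell|\ge\tau\Big\}.\tag{2}$$
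Eigenvalues may coincide, and $p_1$ may vanish.

### 2.2 Creating a Spectral Gap

**Lemma 2.** *Let $K=\sum_{\ell\le N}c_\ell G_\ell$ with $c_\ell\ge0$ and $\sum_\ell c_\ell\le N$. Suppose that one of the following holds:*

- *$c_\ell\ge1$ for some odd $\ell$, in which case put $r=1$;*
- *$K$ is even and $c_\ell\ge1$ for some $\ell\ge2$, in which case put $r=2$.*

*For every $\beta\ge\beta_0(d,N)$ there is $\gamma=\gamma(d,N,\beta)\in(0,1]$ such that $f=e^{\beta K}$ satisfies*
$$f_0\ge f_r+\gamma,\qquad f_r\ge\gamma,\qquad f_r\ge f_\ell+\gamma\quad(\ell\notin\{0,r\}).$$

The proof is in Appendix A.1. A first consequence, proved in Appendix A.2, is that the graph distinguishes envelopes with the same spectrum.

**Proposition 3.** *Let $\zeta=1$. If two measurable envelopes give the same law of $A$ for every $n$, then they are equal almost everywhere.*

This fails on the circle, where $p(\cos\theta)$ and $p(\cos2\theta)$ generate the same graphs.

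## 3 Localization without an Eigengap

Throughout, let
$$m=\lfloor n/25\rfloor,\qquad \delta=\sqrt{\log n/D},\qquad N=\lceil8/\tau^3\rceil,\qquad\beta=\beta_0(d,N).$$
Write $[u]$ for the truncation of $u$ to $[-N,N]$, and put $\psi(u)=e^{\beta[u]}$. These two functions act on matrices and vectors *entrywise*.

Fix a smooth compactly supported $\varphi_0:\mathbb R\to[0,1]$ that vanishes on $[-\tau/2,\tau/2]$ and equals $1$ on $\{\tau\le|\lambda|\le1\}$. Put $\varphi_1(\lambda)=\varphi_0(\lambda)/\lambda$. These two functions act on symmetric matrices *spectrally*.

Given a block $B$ of $m$ nodes, we locate the nodes outside $B$ as follows.

1. Compute $\widehat T=A_{BB}/(m\zeta)$ and $Q_i=\varphi_i(\widehat T)$ for $i=0,1$.
2. Form $F=\psi(mQ_0)/m$. Let $U\in\mathbb R^{m\times d}$ hold orthonormal eigenvectors of $F$ for the eigenvalues ranked $2,\dots,d+1$ in decreasing order.
3. For an outside node with adjacency vector $\mathsf A\in\{0,1\}^B$, output $\widehat X=z/|z|$, where
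$$z=m^{-1/2}\,U^\top\psi\big([mQ_1]\,\mathsf A/(m\zeta)\big).$$
If $z=0$, output any fixed point of $\mathbb S$.

Let $\mathcal F_B$ be generated by the positions in $B$ and the edges inside $B$.

**Proposition 4.** *There are $C_1\ge1$ and $\delta_0>0$, depending only on $(d,\tau)$, with the following property. Suppose $\delta\le\delta_0$ and $\max_{\ell\text{ odd}}|p_\ell|\ge\tau$. There are an $\mathcal F_B$-measurable orthogonal matrix $O$ and, for an outside node at any position $x$, a point $X^\circ\in\mathbb S$ determined by $(\mathcal F_B,x,\mathsf A)$, such that:*

*(a) $|X^\circ-x|\le C_1\delta$ always, and $\mathbb P(\widehat X\ne OX^\circ)\le C_1n^{-10}$.*

*(b) Applying an orthogonal map to $x$ and to all positions in $B$ applies the same map to $X^\circ$.*

*(c) For every integer $J\ge1$ and every $1$-Lipschitz $g:\mathbb S\to\mathbb R$,*
$$\operatorname{Var}\big(\mathbb E[g(X^\circ)\mid\mathcal F_B]\big)\le C(d,\tau,J)\,\big(n^{-1}+\delta^{2J}\big).$$

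The proof is in Appendix A.3 and uses no regularity of $p$. By (a), each location has error at most of order $\delta$. By (c), the systematic distortion caused by the particular block $B$ is much smaller in sparse graphs.

## 4 Nonparametric Estimation of the Envelope

### 4.1 One Round of Estimation

Set $\eta=4\sqrt{2d}\,C_1\delta$ and $L=\lfloor1/(6\eta)\rfloor$. Decrease $\delta_0$ so that $\delta\le\delta_0$ implies $\eta\le1/6$. Let $\chi(x,\cdot)$ be the probability density on $\mathbb S$ proportional to $(\eta-|x-\cdot|)_+$.

A *round* takes a pilot function $q:[-1,1]\to[0,1]$ and five disjoint blocks $B,B',I,I',I''$ of size $m$.

**Step 1.** Compute the locations $\widehat X_i$, $i\in I\cup I''$, from $B$. Compute the locations $\widehat X_i'$, $i\in I'\cup I''$, from $B'$.

**Step 2.** Let $\widehat O\in O(d)$ minimize $\sum_{i\in I''}|\widehat X_i-\widehat O\widehat X'_i|^2$. Draw $\Gamma$ from the Haar measure conditioned on $\|\Gamma-\mathrm{Id}\|\le\eta$.

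**Step 3.** Independently draw $Y_i\sim\chi(\widehat X_i,\cdot)$ and $Y_i'\sim\chi(\Gamma\widehat O\widehat X_i',\cdot)$.

**Step 4.** For $0\le\ell\le L$, compute
$$S_\ell=\frac1{m^2}\sum_{i\in I,\,j\in I'}\Big(\frac{A_{ij}}\zeta-q(Y_i\cdot Y_j')\Big)Z_\ell(Y_i\cdot Y_j'),\qquad
\widehat\rho_\ell=\frac12\vee\frac1m\sum_{i\in I''}G_\ell(Y_i\cdot Y_i'),$$
and output $\widehat a_\ell=(\langle q,Z_\ell\rangle+S_\ell)/\widehat\rho_\ell$.

The number $\widehat\rho_\ell$ measures how much the location errors attenuate the frequency $\ell$.

### 4.2 Adaptation to the Smoothness

If $\delta>\delta_0$, put $\widehat p=0$. Otherwise, run five rounds on disjoint sets of nodes.

Start from $q^{(0)}=0$. For $j=1,2,3$, run a round with pilot $q^{(j-1)}$, and let $q^{(j)}$ be $\sum_{\ell\le L}\widehat a_\ell Z_\ell$ truncated to $[0,1]$. Run the last two rounds with pilot $q^{(3)}$, obtaining vectors $\widehat a$ and $\widehat a'$.

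For a vector $v$, let $v_{(j)}$ be its restriction to $\{\ell\le L:2^j\le\ell+1<2^{j+1}\}$. Define $\check a_{(j)}$ as the orthogonal projection of $\widehat a'_{(j)}$ onto the span of $\widehat a_{(j)}$. Our estimator $\widehat p$ is $\sum_{\ell\le L}\check a_\ell Z_\ell$ truncated to $[0,1]$.

**Theorem 5.** *For all $s,M>0$ there is $C=C(d,s,M,\tau)$ such that every $p\in\mathcal P(s,M,\tau)$ satisfies*
$$\mathbb E\|\widehat p-p\|^2\le C\Big[\inf_{R\ge1}\Big\{\sum_{\ell\ge R}a_\ell^2+\frac R{nD}\Big\}+\Big(\frac{\log n}D\Big)^s+\frac{\log^2n}{nD}\Big].$$

The proof is in Appendices A.4 and A.5. Taking $R\asymp(nD)^{1/(2s+1)}$ gives the upper bound of Theorem 1.

*Remark 1.* The procedure uses only $d$, $\zeta$ and $\tau$. Its cost is $O(n^3)$, dominated by the eigendecompositions, plus $O(\sqrt n)$ one-dimensional integrals. We have not tried to optimize the constants, which are large.

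*Remark 2.* Let $\zeta=1$. For every polynomial envelope that is not even, Theorem 5 with $s=2$ gives risk $O(\log^2n/n^2)$, compared with $O(\log n/n)$ in [6]. Moreover, $\|\widehat p-p\|$ dominates the $\ell_2$ distance between spectra. On $\mathcal P(s,M,\tau)$ we therefore also improve the exponent of [6] for the spectrum, for all $s>0$ and $d\ge3$.

## 5 Lower Bounds

**Theorem 6.** *Under the assumptions of Theorem 1, the minimax risk over $\mathcal P(s,M,\tau)$ is at least*

*(a) $c\,(nD)^{-2s/(2s+1)}$, even if the positions are observed;*

*(b) $c\,(D\log n)^{-s}$, if only $A$ is observed.*

The proof is in Appendix A.6. With observed positions, (a) is attained by a projection estimator, because the variables $A_{ij}Z_\ell(X_i\cdot X_j)/\zeta$ are pairwise independent, with mean $a_\ell$ and variance at most $1/\zeta$.

The next result, proved in Appendix A.7, shows that even envelopes are singular points of the model.

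**Proposition 7.** *Let $p$ be even with values in $[b,1-b]$, where $b>0$, and let $D\ge1$. Every estimator has risk at least $c(d)\,b^2/D$ at one of the two envelopes $p(t)$ and $p(t)+bt/\sqrt{20D}$.*

## Appendix A: Proofs

The scalar concentration inequalities and the Efron–Stein inequality used below can be found in [3].

### A.1 Proof of Lemma 2

Laplace's formula states that $G_\ell(t)=\mathbb E(t+i\sqrt{1-t^2}\,\xi)^\ell$, where $\xi$ is a coordinate of a uniform point of $\mathbb S^{d-2}$. Hence
$$|G_\ell(t)|\le\mathbb E\big(1-(1-t^2)(1-\xi^2)\big)^{\ell/2},\qquad \mathbb E\xi^2\le1/2.$$
In particular $|G_\ell|<1$ on $(-1,1)$ for $\ell\ge1$. Also, uniformly in $\ell\ge8$, we have $G_\ell(t)\le1-4(1-t)+O((1-t)^2)$.

The slopes $G_\ell'(1)=\ell(\ell+d-2)/(d-1)$ increase strictly, and $G_2'(1)\le3$. So there are $t_0\in(0,1)$ and $c>0$ such that
$$G_r(t)-G_\ell(t)\ge c(1-t)\qquad\text{for }t\ge t_0,\ r\in\{1,2\},\ \ell>r.$$

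Let $r=1$. Each odd $G_\ell$ is smaller than $1$ on $[-1,t_0]$, so $K(1)-K\ge c_0(d,N)>0$ there. By (1), $K(1)-K(t)\le N^3(1-t)$, which is at most $c_0/2$ on a fixed neighbourhood of $1$. For all $\ell\ge2$ we obtain
$$f_1-f_\ell=\langle f,G_1-G_\ell\rangle\ge e^{\beta K(1)}\big(c'e^{-\beta c_0/2}-2e^{-\beta c_0}\big),$$
with $c'=c'(d,N)>0$. For large $\beta$ this is at least some $\gamma>0$. Letting $\ell\to\infty$ gives $f_1\ge\gamma$.

If $r=2$, the same argument on $[0,1]$ applies to all even $\ell\ge4$ and gives $f_2\ge\gamma$. The odd eigenvalues vanish because $f$ is even.

In both cases, $f_0-f_r=\langle f,1-G_r\rangle\ge e^{-\beta N}$. ∎

### A.2 Proof of Proposition 3

Suppose $p$ and $q$ give the same laws. By the uniqueness theorem for graphons [13, Theorem 13.10], there are measure-preserving maps $\phi,\phi':[0,1]\to\mathbb S$ such that
$$p(\phi(u)\cdot\phi(v))=q(\phi'(u)\cdot\phi'(v))\quad\text{for almost all }(u,v).$$
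With $\phi,\phi'$ fixed, write $p\sim q$ for this relation. It is preserved by composing both sides with the same function. It is also preserved by passing to the kernel of the spectral projector of a nonzero eigenvalue. Related kernels have the same nonzero eigenvalues, with multiplicities.

The case of two constant envelopes is trivial. Otherwise, after possibly exchanging $p$ and $q$, choose $\ell\ge1$ with $p_\ell\ne0$, and take $\ell$ odd unless both envelopes are even. The projectors for the eigenvalue $p_\ell$ give $K\sim K'$. Both have rank larger than one, so Lemma 2 applies to both.

For large $\beta$, consider $e^{\beta K}\sim e^{\beta K'}$. The projectors for the second largest eigenvalue give $d_rG_r\sim d_{r'}G_{r'}$. Comparing ranks yields $r=r'$.

If $r=1$, the two inner products agree almost everywhere. If $r=2$, their squares agree and both envelopes are even. In either case $p=q$ almost everywhere. ∎

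### A.3 Proof of Proposition 4

Here constants depend only on $(d,\tau)$, and on $J$ when indicated. "With high probability" means with probability at least $1-Cn^{-10}$. Taking $\delta_0$ small forces $n$ to be large, and $\sqrt{\log n/m}\le C\delta$.

Let $\mathbf X\in\mathbb R^{m\times d}$ have rows $X_j$, $j\in B$. For a bounded $f$, set $T_f=\big(f(X_i\cdot X_j)\mathbf 1_{i\ne j}/m\big)_{i,j\in B}$.

**Lemma 8.** *Let $|f|\le b$ with $b\ge1$, and let $0<\theta\le1$. Take an orthonormal basis of each $\mathcal H_\ell$ with $|f_\ell|\ge\theta^2/(2b)$. Let $\Psi$ have columns $(e(X_j)/\sqrt m)_{j\in B}$, where $e$ runs through these bases, and let $\Lambda$ be the diagonal matrix of the corresponding eigenvalues. On a rotation-invariant event of high probability, there are $\Psi_0$ with orthonormal columns and a symmetric $R_0$ such that*
$$R_0\Psi_0=0,\qquad\|R_0\|\le\theta,\qquad\|\Psi-\Psi_0\|+\|T_f-\Psi_0\Lambda\Psi_0^\top-R_0\|\le C\delta.$$
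*The constants depend only on $(b,\theta)$.*

*Proof.* Since $\sum_\ell d_\ell f_\ell^2\le b^2$, there are at most $C$ columns. Each basis function satisfies $e^2\le d_\ell\le C$. Let $r$ be $f$ with the selected degrees removed. Then $r$ is bounded, and $\|T_f-\Psi\Lambda\Psi^\top-T_r\|\le C/m$.

The kernel $r$ annihilates the selected harmonics. Hoeffding's inequality, applied to each entry, therefore gives $\|\Psi^\top\Psi-\mathrm{Id}\|+\|T_r\Psi\|\le C\delta$ with high probability.

Counting closed walks of length four gives
$$\mathbb E\operatorname{tr}T_r^4\le\sum_\ell d_\ell r_\ell^4+C/m\le\theta^4/4+C/m.$$
Changing one point changes this trace by at most $C/m$. By bounded differences, $\|T_r\|\le\theta$ with high probability.

Take $\Psi_0=\Psi(\Psi^\top\Psi)^{-1/2}$, and let $R_0$ be the compression of $T_r$ to the orthogonal complement of its columns. ∎

We also use the following consequence of Duhamel's formula. Let $\varphi(\lambda)=\int\widehat\varphi(\xi)e^{i\xi\lambda}d\xi$ be smooth and compactly supported. For symmetric $T,\Delta$ and $T(u)=T+u\Delta$,
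$$\frac1{j!}\frac{d^j}{du^j}\varphi(T(u))=\int\widehat\varphi(\xi)(i\xi)^j\int_{\substack{s_0+\dots+s_j=1\\ s_i\ge0}}e^{i\xi s_0T(u)}\Delta\,e^{i\xi s_1T(u)}\cdots\Delta\,e^{i\xi s_jT(u)}\,ds\,d\xi.\tag{3}$$
The right side has norm at most $C_j\|\Delta\|^j$. In particular, $\varphi$ is Lipschitz for the operator norm.

**The two spectral steps.** Put $\Delta=\widehat T-T_p$. By [2], in the form given in [6, Proposition 1],
$$\mathbb P\big(m\zeta\|\Delta\|\ge3\sqrt{2m\zeta}+Ct\big)\le me^{-t^2}.$$
So with high probability $\|\Delta\|\le C\delta$. By Chernoff's bound, with high probability all degrees inside $B$ are at most $2m\zeta$.

Define $K_i=\sum_\ell\varphi_i(p_\ell)d_\ell G_\ell$ for $i=0,1$. The eigenvalues with $|p_\ell|>\tau/2$ have total multiplicity at most $4/\tau^2$. Hence $|K_i|\le N$, and Lemma 2 applies with $r=1$ to $f=e^{\beta K_0}=\psi(K_0)$.

Let $\mathcal E$ be the event on which the bounds on $\Delta$ and the degrees hold, and Lemma 8 holds both for $p$ with $\theta=\tau/4$ and for $f$ with $\theta=\gamma/4$. It is rotation invariant and has high probability. We work on $\mathcal E$.

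By Weyl's inequality, $\varphi_i(T_p+u\Delta)$ has rank at most $C$ for all $|u|\le1$. Since $\varphi_i(R_0)=0$, the matrix $Q_i$ is within $C\delta$ of $\Psi\varphi_i(\Lambda)\Psi^\top$ in operator norm. Both have bounded rank, so
$$\big\|Q_i-\big(K_i(X_j\cdot X_{j'})/m\big)_{j,j'}\big\|_F\le C\delta.\tag{4}$$
As $\psi$ is Lipschitz, $\|F-T_f\|\le C\delta$.

By Lemmas 2 and 8, $F$ has one eigenvalue within $C\delta$ of $f_0$ and $d$ eigenvalues within $C\delta$ of $f_1$. All others are at most $f_1-3\gamma/4+C\delta$. The functions $\sqrt d\,x_1,\dots,\sqrt d\,x_d$ form an orthonormal basis of $\mathcal H_1$. The Davis–Kahan theorem therefore shows that $\Pi=UU^\top$ satisfies $\|\Pi-\frac dm\mathbf X\mathbf X^\top\|\le C\delta$. Consequently,
$$V:=\Pi\mathbf X(\mathbf X^\top\Pi\mathbf X/m)^{-1/2}\quad\text{satisfies}\quad\|V-\sqrt d\,\mathbf X\|_F\le C\delta\sqrt m.\tag{5}$$
We have $V=\sqrt m\,UO$ for an orthogonal matrix $O$. Off $\mathcal E$, put $O=\mathrm{Id}$.

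**Proof of (a) and (b).** On $\mathcal E$, write
$$v=[mQ_1]\mathsf A/(m\zeta),\qquad\bar z=O^\top z=m^{-1}V^\top\psi(v).\tag{6}$$
With high probability, each of the following replacements changes $v$ by at most $C\delta\sqrt m$ in Euclidean norm.

- Replace $\mathsf A_{j'}/\zeta$ by $p(x\cdot X_{j'})$, using Bernstein's inequality given $\mathcal F_B$.
- Replace $[mQ_1]_{jj'}$ by $K_1(X_j\cdot X_{j'})$, using (4).
- Replace the average over $j'$ by $\int K_1(X_j\cdot y)p(x\cdot y)\,dy=K_0(x\cdot X_j)$, using Hoeffding's inequality.

By (5) and Hoeffding's inequality once more, with high probability
$$\bar z=\frac{\sqrt d}m\sum_{j\in B}X_jf(x\cdot X_j)+O(\delta)=\sqrt d\,f_1x+O(\delta).$$
Define $X^\circ=\bar z/|\bar z|$ if $\mathcal E$ holds and $|\bar z-\sqrt d f_1x|\le C\delta$, with the constant just obtained. Define $X^\circ=x$ otherwise. Since $f_1\ge\gamma$, this proves (a). Formulas (5) and (6) give (b).

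**Proof of (c).** We show that, up to an error $O(\delta^J)$, each node of $B$ has influence $O(1/m)$. For a matrix, let $|\cdot|_1$ be the sum of the absolute values of its entries, and let $\|\cdot\|_*$ be its largest absolute row or column sum. Then $|PQR|_1\le\|P\|_*|Q|_1\|R\|_*$.

*A Lipschitz bound.* Consider pairs $(\mathbf X,Q)$, where $Q=(Q_0,Q_1)$ now consists of arbitrary real symmetric matrices. Call a pair *regular* if:

- $F=\psi(mQ_0)/m$ has $d$ eigenvalues within $\gamma/4$ of $f_1$, and no other eigenvalue within $\gamma/2$ of $f_1$;
- the corresponding projector $\Pi$ satisfies $\mathbf X^\top\Pi\mathbf X/m\succeq\mathrm{Id}/(2d)$.

We may assume $|g|\le2$. Let $\bar g$ be a bounded $C$-Lipschitz function on $\mathbb R^d$ equal to $g(z/|z|)$ for $|z|\ge\gamma/2$. For a regular pair, define $\Phi(\mathbf X,Q)=\mathbb E\,\bar g(\bar z)$ through (5) and (6), the expectation being over independent $\mathsf A_j\sim\mathrm{Bernoulli}(\zeta p(x\cdot X_j))$. We claim that any two regular pairs satisfy
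$$|\Phi(\mathbf X,Q)-\Phi(\mathbf X',Q')|\le C\kappa/m,\qquad\kappa:=\#\{j:X_j\ne X_j'\}+\sum_{i=0,1}|Q_i-Q_i'|_1.\tag{7}$$

On the circle $|\lambda-f_1|=3\gamma/8$, the resolvent $\mathsf R=(F-\lambda)^{-1}$ has bounded operator norm and equals $(F\mathsf R-\mathrm{Id})/\lambda$. The rows of $F$, and hence of $F\mathsf R$, have Euclidean norm at most $C/\sqrt m$. Since $\mathsf R$ is symmetric, $\|\mathsf R\|_*\le C$.

Contour integration and the resolvent identity give $\|\Pi\|_*\le C$ and $|\Pi-\Pi'|_1\le C|F-F'|_1\le C\kappa$. Thus $\Pi\mathbf X$ has bounded entries and changes by at most $C\kappa$ in $|\cdot|_1$, while $\mathbf X^\top\Pi\mathbf X/m$ changes by at most $C\kappa/m$. It follows that $V$ has bounded entries and $|V-V'|_1\le C\kappa$.

Couple $\mathsf A_j=\mathsf A'_j$ whenever $X_j=X_j'$. These variables have mean at most $\zeta$, so $\mathbb E|v-v'|_1\le C\kappa$. Hence $\mathbb E|\bar z-\bar z'|\le C\kappa/m$, which proves (7).

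*Taylor truncation.* We may assume that $\delta$ is below a constant depending on $J$, since otherwise (c) is trivial. Let $Q_i^J$ be the Taylor polynomial of degree $J-1$ of $u\mapsto\varphi_i(T_p+u\Delta)$ at $0$, evaluated at $u=1$.

On $\mathcal E$, each derivative at $0$ has bounded rank, being a limit of finite differences of matrices of bounded rank. So (3) gives $\|Q_i-Q_i^J\|_F\le C_J\delta^J$. The pairs $(\mathbf X,Q)$ and $(\mathbf X,Q^J)$ are therefore both regular. Since $|\cdot|_1\le m\|\cdot\|_F$, inequality (7) yields
$$|\Phi(\mathbf X,Q)-\Phi(\mathbf X,Q^J)|\le C_J\delta^J.\tag{8}$$

*Resampling one node.* Represent the edges as $A_{ij}=\mathbf 1\{\upsilon_{ij}\le\zeta p(X_i\cdot X_j)\}$, with independent uniform variables $\upsilon_{ij}$. Resample one of the $m$ independent groups $(X_j,(\upsilon_{ij})_{i<j})$, and denote the new objects by primes. Only one row and one column of $T_p$ and $\Delta$ change.

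If both configurations lie in $\mathcal E$, the degree bound gives $\|\Delta\|_*,\|\Delta'\|_*\le3$ and $|T_p-T_p'|_1+|\Delta-\Delta'|_1\le C$. The rows of $T_p$ have Euclidean norm at most $m^{-1/2}$, so the identity $e^{i\xi T_p}=\mathrm{Id}+i\xi\int_0^1T_pe^{i\xi uT_p}du$ gives $\|e^{i\xi T_p}\|_*\le1+|\xi|$. Duhamel's formula then gives
$$|e^{i\xi T_p}-e^{i\xi T_p'}|_1\le C(1+|\xi|)^3.$$
Replacing the factors in (3) one at a time, we obtain $|Q_i^J-(Q_i^J)'|_1\le C_J$. By (7) and the Efron–Stein inequality,
$$\operatorname{Var}\big(\Phi(\mathbf X,Q^J)\mathbf 1_{\mathcal E}\big)\le m\big(C_Jm^{-2}+Cn^{-10}\big)\le C_J/n.$$
Finally, $\mathbb E[g(X^\circ)\mid\mathcal F_B]-\Phi(\mathbf X,Q)\mathbf 1_{\mathcal E}$ is bounded and has $L^1$ norm at most $Cn^{-10}$. Together with (8), this proves (c). ∎

### A.4 Location Errors Act at Second Order

Let $\omega(x,\cdot)$ be the uniform density on the cap $\{y:|x-y|\le4\eta\}$, and put $u_\ell=1\wedge\ell\eta$. By (1), the eigenvalues of the kernel $\omega$ satisfy $1-\omega_\ell\le Cu_\ell^2$. Hence, for $f\in L^2(\mathbb S)$,
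$$\iint\omega(x,y)(f(x)-f(y))^2\,dx\,dy=2\sum_\ell(1-\omega_\ell)\|\Pi_\ell f\|^2\le C\sum_\ell u_\ell^2\|\Pi_\ell f\|^2.\tag{9}$$

Let $\mathcal Z:L^2(\mathbb S\times\mathbb S)\to L^2(w)$ be conditional expectation given the inner product. It is a contraction. For kernels $g,g'$, define
$$\mathcal B(g,g')=\mathcal Z\Big[(y,y')\mapsto\iint g(x,y)g'(x',y')\big(p(x\cdot x')-p(y\cdot y')\big)\,dx\,dx'\Big].$$

Call a bounded random kernel $g$ *admissible* if:

- $\mathbb Eg(x,y)^2\le\omega(x,y)^2$ for all $x,y$;
- $\int g(x,y)\,dy$ is a deterministic constant $c_g$;
- the random function $h_g(y)=\int g(x,y)\,dx$ has an $O(d)$-invariant law.

**Lemma 9.** *Let $g,g'$ be independent and admissible, and put $\sigma_j^2(g)=\mathbb E\|\Pi_jh_g\|^2/d_j$. Then*
$$\sum_{j\ge1}d_j\sigma_j^2(g)/u_j^2\le C.\tag{10}$$
*Moreover, $\mathbb E\|\mathcal B(g,g')\|^2\le C(d,s)\,\|p\|_{H^s}^2\,b_s$, where*
$$b_s=\eta^{2s}\ \text{ if }s<2,\qquad b_s=\eta^4\log(1/\eta)\ \text{ if }s\ge2.$$

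*Proof.* Define $(\mathcal Df)(y)=\int g(x,y)(f(x)-f(y))\,dx$, and define $\mathcal D'$ from $g'$ in the same way. Cauchy–Schwarz with weight $\omega$ and (9) give
$$\mathbb E\|\mathcal Df\|^2\le C\sum_\ell u_\ell^2\|\Pi_\ell f\|^2.\tag{11}$$
Likewise, almost surely and for all $f$,
$$\langle h_g-c_g,f\rangle^2=\Big(\iint g(x,y)(f(y)-f(x))\Big)^2\le C\Big(\iint\frac{g^2}\omega\Big)\sum_\ell u_\ell^2\|\Pi_\ell f\|^2.$$
Since $\mathbb E\iint g^2/\omega\le1$, duality gives (10).

Put $W(x,x')=p(x\cdot x')$. The function inside $\mathcal Z$ in the definition of $\mathcal B$ equals
$$(\mathcal D\otimes\mathcal D')W+h_{g'}(y')\,(\mathcal D\otimes\mathrm{Id})W+h_g(y)\,(\mathrm{Id}\otimes\mathcal D')W.$$
By independence and (11) in each variable, the first term has mean squared norm at most
$$C\sum_\ell a_\ell^2u_\ell^4\le C\eta^{2(s\wedge2)}\|p\|_{H^s}^2.\tag{12}$$
The other two terms are symmetric, so we treat the second. Put $r=(\mathcal D\otimes\mathrm{Id})W$, and split $h_{g'}=c_{g'}+h^\circ$. Note that $|c_{g'}|\le1$ and $\mathbb Eh^\circ(y')^2\le4$.

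*The constant part.* Integrating first in $y'$ gives
$$\langle\mathcal Zr,Z_\ell\rangle=a_\ell\iint g(x,y)\big(G_\ell(x\cdot y)-1\big)\,dx\,dy.$$
By (1), its second moment is at most $Ca_\ell^2u_\ell^4$. So $\mathbb E\|\mathcal Zr\|^2$ is also bounded by (12).

*The fluctuating part.* It remains to bound $\mathcal T(p)=\mathcal Z[h^\circ(y')r(y,y')]$, which is linear in $p$ and vanishes on constants. For the part of $p$ of degree larger than $1/\eta$, independence and (11) give
$$\mathbb E\|\mathcal T\|^2\le4\,\mathbb E\|r\|^2\le C\eta^{2s}\|p\|_{H^s}^2.$$

Now take $p=Z_k$ with $1\le k\le1/\eta$. By (11), $\mathbb E\|r\|^2\le Ck^2\eta^2$. We have $\langle\mathcal T(Z_k),Z_\ell\rangle=\langle h^\circ,v_\ell\rangle$, where
$$v_\ell(y')=\int r(y,y')Z_\ell(y\cdot y')\,dy.$$
Bessel's inequality for each $y'$ gives $\sum_\ell\|v_\ell\|^2\le\|r\|^2$.

Write $r(y,y')=\sum_{i\le d_k}f_i(y)e_i(y')$, with $(e_i)$ an orthonormal basis of $\mathcal H_k$. Then $v_\ell=d_\ell^{-1/2}\sum_ie_i\,\Pi_\ell f_i$ is a polynomial of degree at most $k+\ell$. Since $\sum_ie_i^2=d_k$, Cauchy–Schwarz also gives $\sum_\ell d_\ell\|v_\ell\|^2\le d_k\|r\|^2$.

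The covariance operator of $h^\circ$ commutes with $O(d)$. By Schur's lemma it acts on $\mathcal H_j$ as the scalar $\sigma_j^2(g')$, which is at most $C\eta^2j^2/d_j$ by (10). As $h^\circ$ is independent of $r$,
$$\mathbb E\|\mathcal T(Z_k)\|^2\le C\eta^2\sum_\ell\Big(\max_{1\le j\le k+\ell}\frac{j^2}{d_j}\Big)\mathbb E\|v_\ell\|^2.$$
If $d\ge4$, the maximum is bounded. If $d=3$, it is at most $k+d_\ell$, and $d_k\le3k$. In both cases the two bounds on $(v_\ell)$ give
$$\mathbb E\|\mathcal T(Z_k)\|^2\le C\eta^2k\,\mathbb E\|r\|^2\le C\eta^4k^3.$$
By Minkowski's inequality and Cauchy–Schwarz, the degrees up to $1/\eta$ contribute at most
$$C\eta^4\Big(\sum_{1\le k\le1/\eta}k^{3/2}|a_k|\Big)^2\le C\eta^4\|p\|_{H^s}^2\sum_{1\le k\le1/\eta}k^{3-2s}\le C\|p\|_{H^s}^2b_s.\qquad∎$$

### A.5 Proof of Theorem 5

The loss is at most $1$, so we may assume $\delta\le\delta_0$. Constants may now depend on $(d,s,M,\tau)$. Put $J=\lceil s\rceil$ and
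$$\varepsilon^2=\frac{n^{-1}+\eta^{2J}}{\eta^2},\qquad\Xi=\eta^{2s}+\frac{\log^2n}{nD},\qquad\vartheta=\varepsilon^2\eta+\frac1n.$$
Since $n^{-1/2}\le\eta\le1/6$ and $\eta^2\asymp\log n/D$, we have
$$\varepsilon^2\le2,\qquad\varepsilon^2b_s\le C\Xi,\qquad\vartheta\le3\eta,\qquad\vartheta^4\le(2n^{-1/2}+\eta^{2J-1})^4\le C\Xi.\tag{13}$$

**Reduction to ideal rounds.** Consider one round. Let $(O,X_i^\circ)$ and $(O',X_i^{\circ\prime})$ be given by Proposition 4 for $B$ and $B'$. Outside an event of probability $Cn^{-9}$, we have $\widehat X_i=OX_i^\circ$ and $\widehat X_i'=O'X_i^{\circ\prime}$ for all located nodes, and $m^{-1}\sum_{i\in I''}X_iX_i^\top\succeq\mathrm{Id}/(2d)$.

Put $\Omega_0=O^\top\widehat OO'$. The minimality of $\widehat O$ and Proposition 4(a) give $m^{-1}\sum_{i\in I''}|X_i-\Omega_0X_i|^2\le(4C_1\delta)^2$. Hence $\|\Omega_0-\mathrm{Id}\|\le\eta$.

Step 4 uses only inner products, so we may apply $O^\top$ to all $Y_i$ and $Y'_i$. They are then drawn according to
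$$Y_i\sim\chi(X_i^\circ,\cdot),\qquad Y_i'\sim\chi(\Omega X_i^{\circ\prime},\cdot),\tag{14}$$
where $\Omega=(O^\top\Gamma O)\Omega_0$. Given the graph and the positions, $\Omega$ is Haar-uniform on the ball of radius $\eta$ about $\Omega_0$. This law is at most $C$ times the uniform law on the ball of radius $2\eta$ about $\mathrm{Id}$, and the latter does not depend on the data.

Call a round *ideal* if it uses (14) with a deterministic $\Omega$ satisfying $\|\Omega-\mathrm{Id}\|\le2\eta$. Applying the domination to all five rounds shows that the risk is at most $Cn^{-9}$ plus $C$ times the supremum of the risks obtained with five ideal rounds. From now on, all rounds are ideal.

**Lemma 10.** *For a deterministic pilot $q$, an ideal round returns $\widehat a=(a_\ell)_{\ell\le L}+r+\xi$, where*
$$\mathbb E|r|^2\le C\big(\Xi+\vartheta\|p-q\|^2\big),\qquad\mathbb E\langle v,\xi\rangle^2\le\frac{C|v|^2}{nD}\quad\text{for all }v\in\mathbb R^{L+1}.$$

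*Proof.* For a node at $x$, define
$$k(x,y)=\mathbb E[\chi(X^\circ,y)\mid\mathcal F_B],\qquad k'(x,y)=\mathbb E[\chi(\Omega X^{\circ\prime},y)\mid\mathcal F_{B'}].$$
These random kernels are independent. Write $\mathbb E_0$ for expectation given $\mathcal F_B$ and $\mathcal F_{B'}$. Under this conditioning, the variables attached to different nodes are independent, with the following densities:

- $(X_i,Y_i)$ has density $k$ for $i\in I$;
- $(X_j,Y_j')$ has density $k'$ for $j\in I'$;
- $(X_i,Y_i,Y_i')$ has density $k(x,y)k'(x,y')$ for $i\in I''$.

Given all these variables, the edges between $I$ and $I'$ keep their original Bernoulli laws.

The function $\chi(\cdot,y)$ is bounded by $C\eta^{1-d}$ and is $C\eta^{-d}$-Lipschitz. Proposition 4(a) and (c) therefore give
$$k,k'\le C\omega,\qquad\operatorname{Var}k(x,y)+\operatorname{Var}k'(x,y)\le C\varepsilon^2\omega(x,y)^2.\tag{15}$$
By Proposition 4(b), $\bar k=\mathbb Ek$ depends only on $x\cdot y$, and $\bar k'=\mathbb Ek'$ satisfies $\bar k'(x,y)=\bar k(x,\Omega^{-1}y)$. In particular $h_{\bar k}=h_{\bar k'}=1$. Moreover, $h_k$ and $h_{k'}$ have the same $O(d)$-invariant law.

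Put $\rho_\ell=\bar k_\ell^{\,2}\int G_\ell(x\cdot\Omega x)\,dx$. Since $\bar k$ acts on $\mathcal H_\ell$ as multiplication by $\bar k_\ell$,
$$\iiint\bar k(x,y)\bar k'(x,y')G_\ell(y\cdot y')=\rho_\ell,\qquad\langle\mathcal B(\bar k,\bar k'),Z_\ell\rangle=(\rho_\ell-1)a_\ell.\tag{16}$$

*The denominator.* For $i\in I''$ we have $|Y_i-Y_i'|\le6\eta$. By (1), for $\ell\le L$,
$$0\le1-G_\ell(Y_i\cdot Y_i')\le18\ell^2\eta^2\le1/2.$$
So the maximum in the definition of $\widehat\rho_\ell$ has no effect, and the conditional variance of $\widehat\rho_\ell$ is at most $Cu_\ell^4/m$. By (16),
$$|\mathbb E_0\widehat\rho_\ell-\rho_\ell|\le18u_\ell^2\iint\big(|k-\bar k|+|k'-\bar k'|\big).$$
Using (15), (12) and (13), we get
$$\sum_{\ell\le L}a_\ell^2\,\mathbb E(\widehat\rho_\ell-\rho_\ell)^2\le C\varepsilon^2\sum_\ell a_\ell^2u_\ell^4\le C\Xi.\tag{17}$$

*The conditional mean of the numerator.* Put $H=\mathcal Z[h_k\otimes h_{k'}]$. Then $\mathbb E_0S_\ell=\langle\mathcal B(k,k')+(p-q)H,Z_\ell\rangle$. By bilinearity and (16),
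$$\langle q,Z_\ell\rangle+\mathbb E_0S_\ell=\rho_\ell a_\ell+\langle\Upsilon,Z_\ell\rangle,$$
where
$$\Upsilon=\mathcal B(k-\bar k,k')+\mathcal B(\bar k,k'-\bar k')+(p-q)(H-1).$$
By (15), the kernels $(k-\bar k)/\varepsilon$, $k'$, $\bar k$ and $(k'-\bar k')/\varepsilon$ are admissible after division by a constant. Lemma 9 bounds the first two terms of $\Upsilon$, in mean square, by $C\varepsilon^2b_s\le C\Xi$.

For the third term, note that
$$H-1=\sum_{j\ge1}\langle\Pi_jh_k,\Pi_jh_{k'}\rangle\,G_j.$$
By independence and Schur's lemma, the $j$-th coefficient has second moment $d_j\sigma_j^4$, where $\sigma_j^2=\mathbb E\|\Pi_jh_k\|^2/d_j$. Apply (10) to $k-\bar k$, and use $|G_j|\le1$ and $d_j\ge j$. This gives
$$\big(\mathbb E\|H-1\|_\infty^2\big)^{1/2}\le\sum_{j\ge1}\sqrt{d_j}\,\sigma_j^2\le C\varepsilon^2\sup_{j\ge1}\frac{u_j^2}{\sqrt{d_j}}\le C\varepsilon^2\sqrt\eta.$$
Thus $\mathbb E\|\Upsilon\|^2\le C(\Xi+\vartheta\|p-q\|^2)$.

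*The fluctuations of the numerator.* Let $S^{ij}\in\mathbb R^{L+1}$ be the summands defining $S$. Under $\mathbb E_0$, take the Hoeffding decomposition
$$S-\mathbb E_0S=S^{I}+S^{I'}+\xi^0.$$
Here $S^I=m^{-1}\sum_{i\in I}\big(\mathbb E_0[S^{ij}\mid X_i,Y_i]-\mathbb E_0S\big)$, and $S^{I'}$ is defined symmetrically.

For each $y$, the functions $y'\mapsto Z_\ell(y\cdot y')$ are orthonormal. Bessel's inequality, (15) and Jensen's inequality give the first bound below, and (9) gives the second:
$$m\,\mathbb E_0|S^I|^2\le C\iiiint\omega(x,y)\omega(x',y')\big(p(x\cdot x')-q(y\cdot y')\big)^2\le C\big(\eta^{2(s\wedge1)}+\|p-q\|^2\big).$$
Hence $\mathbb E|S^I|^2\le C(\Xi+\vartheta\|p-q\|^2)$. The same holds for $S^{I'}$.

The remainder $\xi^0$ is an average of $m^2$ centred, uncorrelated terms, each an orthogonal projection of the corresponding $S^{ij}$. Given the positions and the labels $Y,Y'$, the factor $A_{ij}/\zeta-q$ has second moment at most $2/\zeta$. Since $h_k,h_{k'}\le C$,
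$$\mathbb E_0\langle v,\xi^0\rangle^2\le m^{-2}\,\mathbb E_0\langle v,S^{ij}\rangle^2\le C|v|^2/(m^2\zeta).$$

Finally, set
$$\xi_\ell=\frac{\xi_\ell^0}{\widehat\rho_\ell},\qquad r_\ell=\frac{(\rho_\ell-\widehat\rho_\ell)a_\ell+\langle\Upsilon,Z_\ell\rangle+S^I_\ell+S^{I'}_\ell}{\widehat\rho_\ell}.$$
We have $\widehat\rho_\ell\ge1/2$, and $\widehat\rho$ is conditionally independent of $\xi^0$. The bounds above and (17) prove the lemma. ∎

**The pilots.** Let $\mathcal R_j=\mathbb E\|q^{(j)}-p\|^2$. The rounds use disjoint sets of nodes, so Lemma 10 applies conditionally on the pilot. Since $\sum_{\ell>L}a_\ell^2\le C\eta^{2s}$,
$$\mathcal R_j\le C\Big(\Xi+\frac1{\eta nD}+\vartheta\mathcal R_{j-1}\Big),\qquad\mathcal R_0\le1.$$
By (13), $\vartheta\mathcal R_3\le C\big(\Xi+\vartheta/(\eta nD)+\vartheta^4\big)\le C\Xi$. In the last two rounds we therefore have $\mathbb E|r|^2+\mathbb E|r'|^2\le C\Xi$.

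**Adaptation.** Let $P_j$ be the projector onto the span of $\widehat a_{(j)}$. It has rank at most one and is independent of the last round given $q^{(3)}$. By Pythagoras' theorem,
$$|\check a_{(j)}-a_{(j)}|^2=|(\mathrm{Id}-P_j)a_{(j)}|^2+|P_j(r'_{(j)}+\xi'_{(j)})|^2.$$
The second term has expectation at most $2\mathbb E|r'_{(j)}|^2+C/(nD)$. There are $O(\log n)$ blocks, so these terms sum to at most $C\Xi$.

The first term is at most both $|\widehat a_{(j)}-a_{(j)}|^2$ and $|a_{(j)}|^2$. Given an integer $R\ge1$, use the former bound when $2^j\le R$ and the latter otherwise. Adding the degrees above $L$, we obtain
$$\mathbb E\|\widehat p-p\|^2\le C\Big(\sum_{\ell\ge R}a_\ell^2+\frac R{nD}+\Xi\Big).\qquad∎$$

### A.6 Proof of Theorem 6

We begin with a standard type of bound for nearly degenerate $U$-statistics.

**Lemma 11.** *Let $\xi_1,\dots,\xi_n$ be independent, and let $h_{ij}=h_{ij}(\xi_i,\xi_j)$ satisfy $|h_{ij}|\le1$. Suppose the conditional mean of $h_{ij}$ given either argument has modulus at most $n^{-2}$. If $0\le\mu\le1/(20n)$, then*
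$$\mathbb E\exp\Big(\mu\sum_{i<j}h_{ij}\Big)\le3/2.$$

*Proof.* Centre each $h_{ij}$ in both arguments. This changes the exponent by at most $2\mu$ and gives kernels $h_{ij}^\circ=h_{ji}^\circ$ bounded by $4$.

A uniformly random subset $S$ of the indices separates each pair with probability $1/2$. By Jensen's inequality, it suffices to bound $\mathbb E\exp(\sum_{i\in S}V_i)$ for fixed $S$, where $V_i=2\mu\sum_{j\notin S}h_{ij}^\circ$.

Let $\mathbb E_i$ integrate over $\xi_i$ only, so that $\mathbb E_iV_i=0$. The inequality $e^x\le x+e^{x^2}$, followed by Hölder's and Jensen's inequalities, gives
$$\mathbb E\prod_{i\in S}\mathbb E_ie^{V_i}\le\mathbb E\prod_{i\in S}\mathbb E_ie^{V_i^2}\le\prod_{i\in S}\big(\mathbb Ee^{nV_i^2}\big)^{1/n}.$$
Given $\xi_i$, the variable $V_i$ is sub-Gaussian with variance proxy $64n\mu^2$. So the right side is at most $(1-128n^2\mu^2)^{-1/2}$. Finally, $e^{0.1}(0.68)^{-1/2}<3/2$. ∎

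**The perturbations.** The density of $w$ is proportional to $(1-t^2)^{(d-3)/2}$. By [16], $(1-t^2)^{(d-2)/2}Z_\ell(t)^2\le C(d)$ for all $\ell$ and $t$. For a suitable $c=c(d)$, the polynomials
$$g^{(R)}(t)=c\,(1-t^2)^dZ_{R+2d}(t)$$
therefore satisfy $|g^{(R)}|\le1$. Their expansions involve only degrees in $[R,R+4d]$. The probability measures $Z_\ell^2\,dw$ have densities at most $C(1-t^2)^{-1/2}$, so they give mass at least $1/2$ to a fixed compact subinterval of $(-1,1)$. Hence $\|g^{(R)}\|\ge c'(d)>0$.

Let $p^0(t)=3/8+t/(32d)$. Then $\|p^0\|_{H^s}\le1/2$ and $p^0_1=1/(32d^2)$. Thus $p^0+g\in\mathcal P(s,M,\tau)$ whenever $|g|\le1/4$, $\|g\|_{H^s}\le1/2$ and $g_1=0$. These envelopes take values in $[1/10,2/3]$.

**Proof of (a).** Let $K=\lceil(nD)^{1/(2s+1)}\rceil$ and $\alpha=c/\sqrt{nD}$, with $c$ small. Consider the envelopes
$$p^0+\alpha\sum_{j=1}^K\sigma_j\,g^{(5dj)},\qquad\sigma\in\{0,1\}^K.$$
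The summands involve disjoint sets of degrees. The perturbation is bounded by $\alpha K$, and its squared $H^s$ norm is at most $C\alpha^2K^{2s+1}$. So all these envelopes belong to the class.

With the positions observed, changing one $\sigma_j$ gives Kullback–Leibler divergence at most $Cn^2\zeta\alpha^2=Cc^2$. Assouad's lemma [17] gives risk at least a constant times $K\alpha^2$, which proves (a).

**Proof of (b).** Let $R=\lceil C_2\sqrt{D\log n}\rceil$, with $C_2\ge2$ chosen below. Put $g=g^{(R)}$ and $\alpha=cR^{-s}$. For small $c$, the envelope $p^0+\alpha g$ belongs to the class. We show that the graph laws under $p^0$ and $p^0+\alpha g$ have total variation distance at most $1/2$. Le Cam's two-point bound [17] then gives risk at least a constant times $\alpha^2$, as required.

*Side information that makes the positions independent.* Generate the graph as follows. Mark each pair independently with probability $\zeta/2$. For a marked pair $\{i,j\}$, draw $U_{ij}$ uniformly on $\mathbb S$. Then draw two independent bits with means
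$$\tfrac12\big(1+\tfrac12U_{ij}\cdot X_i\big)\quad\text{and}\quad\tfrac12\big(1+\tfrac12U_{ij}\cdot X_j\big),$$
and let $A_{ij}$ be their product. Given the positions, its mean is $\frac14\big(1+X_i\cdot X_j/(4d)\big)$.

Join an unmarked pair with probability $\pi=\zeta/(4-2\zeta)\le1/2$ under the first hypothesis, and with probability $\pi\big(1+4\alpha g(X_i\cdot X_j)\big)$ under the second. The resulting envelopes are exactly $p^0$ and $p^0+\alpha g$.

Reveal the marks, the vectors $U_{ij}$ and the bits. This information has the same law under both hypotheses. Given it, the positions are independent, with densities
$$\nu_i(x)\propto\prod_{j:\{i,j\}\text{ marked}}(1+v_{ij}\cdot x),\qquad v_{ij}=\pm\tfrac12U_{ij}.$$
By Chernoff's bound, each product has at most $6D$ factors, except with probability $n2^{-6D}=o(1)$. We work on this event. Since $\log\nu_i$ is $n$-Lipschitz, we also have $\|\nu_i\|_\infty\le Cn^{d-1}$.

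*These densities average out $g$.* We claim that, for $C_2$ large,
$$\Big|\int g(x\cdot y)\nu_i(x)\,dx\Big|\le\frac1n\qquad\text{for all }i\text{ and all }y\in\mathbb S.\tag{18}$$
In polar coordinates about $y$, the integral is a constant times an average, over unit vectors $e\perp y$, of
$$\int_{-\pi}^\pi g(\cos\theta)|\sin\theta|^{d-2}\,\mathsf N(\theta)\,d\theta,\qquad \mathsf N(\theta)=\nu_i(y\cos\theta+e\sin\theta).$$
The function $g$ is orthogonal in $L^2(w)$ to all polynomials of degree less than $R$. So only the Fourier coefficients $\widehat{\mathsf N}(j)$ with $|j|\ge R$ contribute.

Up to normalization, $\mathsf N$ is a product of at most $6D$ translates of functions $1+b\cos\theta$ with $|b|\le1/2$. Since $\delta\le1$,
$$|1+b\cos(\theta\pm i\delta)|^2=(1+b\cos\theta\cosh\delta)^2+b^2\sin^2\theta\sinh^2\delta\le(1+b\cos\theta)^2e^{C\delta^2}.$$
Shifting the contour of integration by $\pm i\delta$ yields
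$$|\widehat{\mathsf N}(j)|\le\|\nu_i\|_\infty\,e^{CD\delta^2-|j|\delta}\le n^{C}e^{-|j|\delta}.$$
As $R\delta\ge C_2\log n$ and $\delta\ge n^{-1/2}$, summing over $|j|\ge R$ proves (18).

*The second moment.* Given the revealed information, the unmarked edges are independent $\mathrm{Bernoulli}(\pi)$ variables under the first hypothesis. Let $(X_i)$ and $(X_i')$ be independent samples from $\bigotimes_i\nu_i$. The conditional $\chi^2$ divergence satisfies
$$1+\chi^2=\mathbb E\prod_{\{i,j\}\text{ unmarked}}\big(1+\mu\,g(X_i\cdot X_j)\,g(X_i'\cdot X_j')\big),\qquad\mu=\frac{16\alpha^2\pi}{1-\pi}\le16\zeta\alpha^2.$$
Since $s\ge1$ and $R^2\ge D$, we have $n\mu\le16c^2\le1/20$ for small $c$.

Bound each factor using $1+x\le e^x$, and apply Lemma 11 with $\xi_i=(X_i,X_i')$. Its hypothesis holds by (18). We obtain $\chi^2\le1/2$, so the conditional total variation distance is at most $\frac12\sqrt{1/2}$. Averaging over the revealed information bounds the distance between the graph laws by $\frac12\sqrt{1/2}+o(1)\le1/2$. ∎

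### A.7 Proof of Proposition 7

Put $\alpha=b/\sqrt{20D}$. Write $X_i=\sigma_iX_i^*$, with independent uniform points $X_i^*$ and independent uniform signs $\sigma_i$. Reveal the $X_i^*$, and let $t_{ij}=X_i^*\cdot X_j^*$.

Because $p$ is even, the edges are then independent under $p$. With $\sigma'$ an independent copy of $\sigma$, the conditional divergence of the law under $p(t)+\alpha t$ from the law under $p$ satisfies
$$1+\chi^2=\mathbb E\prod_{i<j}\Big(1+\frac{\zeta\alpha^2t_{ij}^2}{p(t_{ij})(1-\zeta p(t_{ij}))}\,\sigma_i\sigma_i'\sigma_j\sigma_j'\Big).$$
Lemma 11, with $\xi_i=\sigma_i\sigma_i'$ and $\mu=\zeta\alpha^2/b^2=1/(20n)$, gives $\chi^2\le1/2$. The squared distance between the two envelopes is $\alpha^2/d$, so Le Cam's bound completes the proof. ∎
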